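\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}

\begin{document}
\title{Rigid Graphs in $\ell_p^d$ Above a Subquadratic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p<\infty$ and $p\ne2$. Kitson and Power conjectured that a graph is rigid in the normed space $\ell_p^d$ if and only if it contains $d$ edge-disjoint spanning trees, and proved this for $d=2$. We prove the conjecture for all graphs and in every dimension when $p\ge Cd^{12/7}$, where $C$ is an absolute constant. The proof reduces the question to one determinant at a vertex of small degree. We study this determinant using its symmetry under permutations of the coordinates and a codimension estimate for an overdetermined system of vanishing conditions.
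\end{abstract}

\section{Introduction.}

Place the vertices of a finite simple graph $G=(V,E)$ at points $x_v=(x_v^1,\dots,x_v^d)$ of $\R^d$, and measure the edges in the $\ell_p$ norm, where $1<p<\infty$ and $p\neq2$. Velocities $m_v\in\R^d$ preserve the edge lengths to first order if
\begin{equation}\label{flex}
\sum_{j=1}^d\operatorname{sgn}(x_u^j-x_v^j)\,|x_u^j-x_v^j|^{p-1}(m_u^j-m_v^j)=0,\qquad uv\in E.
\end{equation}
The graph is \emph{rigid} in $\ell_p^d$ if, for some placement, translations are the only solutions of (\ref{flex}). It is \emph{independent} if, for some placement, the equations are linearly independent. An independent graph is \emph{$(d,d)$-sparse}: each nonempty $X\subset V$ spans at most $d|X|-d$ edges. In the plane the converse is known \cite{KP}.

\begin{Theorem}[Kitson--Power]
A graph is independent in $\ell_p^2$ if and only if it is $(2,2)$-sparse.
\end{Theorem}

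\emph{Is every $(d,d)$-sparse graph independent in $\ell_p^d$?} A positive answer is conjectured in \cite[Remark 3.16]{KP}; this formulation is from \cite{DKN}. Dewar, Kitson and Nixon \cite{DKN} proved it for graphs with at most $2d$ vertices, for graphs of minimum degree at most $d+1$ and maximum degree at most $d+2$, and, when $d=3$, for triangulations of the projective plane. Sugiyama and Tanigawa \cite{ST} relate the question to the secant varieties of the $p$-Cayley--Menger variety and record it as open. Our main result puts no restriction on the graph or the dimension.

\begin{Theorem}\label{main}
There is an absolute constant $C$ such that, for every $d\ge1$ and every real $p\ge Cd^{12/7}$, a graph is independent in $\ell_p^d$ if and only if it is $(d,d)$-sparse.
\end{Theorem}

Non-integer exponents are easy and need no threshold (Lemma~\ref{nonint}). We do not prove the conjecture for integers $p$ below the threshold, and we make no attempt to optimize $C$.

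For integer $p$ the difficulty is that products of the polynomials $(t-x_v^j)^{p-1}$ satisfy linear relations. At a vertex of degree $2d-1$ there are $\binom{2d-1}{2}$ products of two of them, in a space of dimension $2p-1$. So relations are unavoidable when $p=o(d^2)$. We arrange that the quadratic expressions which matter have rank at most four and involve a linear form shared by many coordinates. Such a form is almost independent of any single coordinate, and this excludes a relation.

Section~2 reduces the problem to one vertex. Sections~3 and~4 supply the estimates and the linear algebra, Section~5 proves the theorem, and Section~6 gives applications.

\section{Preliminary facts on the rigidity matrix.}

We write $q=p-1$, and ``sparse'' for $(d,d)$-sparse. A vertex set is \emph{tight} if it attains the bound in the definition. We use two classical results. A multigraph is sparse if and only if it is a union of $d$ forests \cite{NW}. Rado's theorem \cite{R} says that finitely many sets of vectors have linearly independent representatives if and only if any $k$ of the sets span a space of dimension at least $k$.

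\subsection{Non-integer exponents.}

Number the vertices, and consider the chamber in which $x_1^j>x_2^j>\cdots$ for every $j$. There the coefficients of (\ref{flex}) are $y_{uv}^j=(x_u^j-x_v^j)^q$, for $u<v$.

\begin{Lemma}\label{nonint}
If $p$ is not an integer, every sparse graph is independent in $\ell_p^d$.
\end{Lemma}

\begin{proof}
Regard the $y_{uv}^j$ as variables. Substituting the indicator functions of $d$ forests which partition $E$ shows that some minor $f(y)$ of order $|E|$ is nonzero. It has degree at most one in each variable. Suppose that it vanishes on the chamber. Analytic continuation around the hyperplane $x_u^j=x_v^j$ multiplies $y_{uv}^j$ by $e^{2\pi iq}\ne1$ and fixes the other coefficients. Hence $f$ vanishes on a product of two-element sets, so $f=0$, a contradiction.
\end{proof}

From now on $q$ is a positive integer. It suffices to prove independence with the coefficients $(x_u^j-x_v^j)^q$, where the $x_v^j$ are indeterminates.

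\subsection{Systems.}

Let $K$ be a field of characteristic zero, $N$ a finite set of \emph{rows}, and $I$ a nonempty finite set of \emph{colours}, with $0\notin I$. Vectors in $K^N$ are multiplied entrywise.

\begin{Definition}
A \emph{system} is a subspace $M\subset(K^N)^{I\cup\{0\}}$ of dimension $|N|$ with two properties.
\begin{enumerate}
\item For some nonzero $\tau\in\{0,1\}^N$ and every $j\in I$, it contains the \emph{translation} whose $j$-th component is $\tau$ and whose other components vanish.
\item The determinant $\Delta(y)$ of the map
\[
M\to K^N,\qquad m\mapsto m^0+\sum_{j\in I}y^jm^j,
\]
is a nonzero polynomial in the variables $y_v^j$.
\end{enumerate}
The \emph{slack} of the system is $\sigma=2|I|-\deg\Delta$.
\end{Definition}

The determinant is defined up to a scalar. Each of its monomials contains at most one variable from each row. Because of the translations, it contains at least one variable of each colour.

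Suppose that the symmetric group $S_I$ acts on $K$, and that we are given vectors $x^j\in K^N$, $j\in I$, with $\pi(x^j)=x^{\pi(j)}$, whose entries together are algebraically independent over $\Q$. We call the system \emph{symmetric} if it is invariant under $(\pi m)^{\pi(j)}=\pi(m^j)$, where $\pi(0)=0$. The set of monomials of $\Delta$ is then invariant under permutations of the colours. We call the system \emph{regular} if $\Delta$ stays nonzero after the substitution
\[
y^j=(t_j-x^j)^q,\qquad j\in I,
\]
where the $t_j$ are new indeterminates.

\subsection{Reduction to one vertex.}

\begin{Proposition}\label{reduce}
Suppose that every symmetric system with $d$ colours and fewer than $2d$ rows is regular. Then every sparse graph is independent in $\ell_{q+1}^d$.
\end{Proposition}

\begin{proof}
We also allow \emph{free} edges, whose coefficients $y_e^j$ are new indeterminates, as for the generic bars of \cite{T}. Free edges may be parallel to any other edges. We prove that all sparse graphs of this kind are independent, by induction on $|V|$. The case $|V|=1$ is trivial.

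The union of two intersecting tight sets is tight. Hence, if we add free edges inside a set $X_0$ for as long as sparsity permits, then $X_0$ ends up inside a tight set. In particular we may assume that $V$ is tight. Choose a vertex $u$ of degree less than $2d$, and let $N$ be the set of edges at $u$. Consider all velocities satisfying the equations of $G-u$, with $m_u$ arbitrary. Let $M$ be the resulting space of relative velocities $(m_u-m_v)_{uv\in N}$, with zeroth component equal to zero. It contains the translations with $\tau=(1,\dots,1)$. Since $G-u$ is independent by induction, $\dim M\le|N|$.

Let $\varnothing\ne F\subset N$, and let $X_0$ be the set of the other ends of the edges in $F$. Add to $G-u$ a maximal set of free edges inside $X_0$, say $c$ of them. Then $X_0$ lies in a tight set $X$. Sparsity of $X\cup\{u\}$ in $G$ gives $c\ge|F|-d$. By induction the $c$ new equations are independent on $M$. They depend only on the entries in the rows $F$, and they vanish on translations. So the projection of $M$ to these rows has dimension at least $d+c\ge|F|$.

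Thus $\dim M=|N|$, and $\Delta\ne0$ by Rado's theorem. For an ordinary edge $e=uv$ put $x_e^j=x_v^j$. For a free edge $e\in N$ let the $x_e^j$ be new indeterminates. Permuting upper indices makes $M$ a symmetric system, over a field which does not involve $t_j=x_u^j$. Its regularity says that the equations at $u$ are independent modulo those of $G-u$, even after the coefficients of the free edges at $u$ are specialized.
\end{proof}

\section{Orders of vanishing.}

In this section $x_1,\dots,x_\nu\in K$ are algebraically independent over $\Q$, and
\[
Y(\eta)=\big((1-\eta x_1)^q,\dots,(1-\eta x_\nu)^q\big).
\]
For a form $f\in K[y_1,\dots,y_\nu]$, let $\ord f$ be the order of $f(Y(\eta))$ at $\eta=0$. The coefficients of $f$ may depend on $x$. If $f$ has degree $r$, then
\begin{equation}\label{degree}
\deg_t f\big((t-x)^q\big)=rq-\ord f.
\end{equation}
Put $B(c,\nu)=(c+2)\nu+3c^4$.

\subsection{Two Wronskian estimates.}

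\begin{Lemma}\label{few}
Let $f\ne0$ be a form of degree $r$ which has degree at most one in each variable. If $q\ge\binom\nu r$, then $\ord f<\binom\nu r$.
\end{Lemma}

\begin{proof}
Let $\mathcal E$ be a space of polynomials of dimension $e$, defined over a field $F$. Its Wronskian does not vanish at a point transcendental over $F$. So at such a point every nonzero element of $\mathcal E$ has order less than $e$, even after extension of scalars.

We first show that $f((t-x)^q)\neq0$, by induction on $\nu$. Write $f=y_\nu f_1+f_2$, where $f_1,f_2$ do not involve $y_\nu$. If $f((t-x)^q)=0$, then $f_2((t-x)^q)$ has order at least $q$ at $t=x_\nu$, and so vanishes identically. By induction $f_2=0$, and then $f_1=0$.

Now let $z$ be a new indeterminate and put $x_v'=z+1/x_v$. Then $Y_v(\eta)$ is a constant multiple of $(z+\eta-x'_v)^q$, and $z$ is transcendental over $\Q(x')$. The first paragraph gives the bound.
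\end{proof}

The next proof is the Wronskian argument used for unit equations in function fields \cite{BM}.

\begin{Lemma}\label{wronski}
Let $\xi_1,\dots,\xi_c$ be distinct, let $m_1,\dots,m_c$ be positive integers with sum $\nu$, and put $u_\alpha=(1-\eta\xi_\alpha)^{q-m_\alpha+1}$. Let $f_{\alpha\beta}(\eta)$, $\alpha\le\beta$, be polynomials of degree at most $m_\alpha+m_\beta-2$, not all zero. If $q>B(c,\nu)$, then $\sum f_{\alpha\beta}u_\alpha u_\beta$ has order at most $B(c,\nu)$ at zero.
\end{Lemma}

\begin{proof}
Regard the nonzero terms as binary forms of degree $2q$. The factor $u_\alpha u_\beta$ prescribes $2q-m_\alpha-m_\beta+2$ zeros at $1/\xi_\alpha$ and $1/\xi_\beta$, where $1/0=\infty$. Let $F_1,\dots,F_n$ be a maximal linearly independent set of terms, so that $n\le c^2$. Their Wronskian $W$ is a nonzero form of degree at most $2qn$. At each point its order is at least $\sum_i\max(e_i-n,0)$, where $e_i$ is the order of $F_i$ there. The prescribed zeros therefore account for all but at most
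\[
\sum_{\alpha\le\beta}(m_\alpha+m_\beta)+2n^2\le(c+1)\nu+2c^4
\]
zeros of $W$.

Suppose that another term $F$ is a combination of $F_1,\dots,F_n$ involving $F_i$. Replacing $F_i$ by $F$ changes $W$ only by a scalar. At some point $1/\xi_\alpha$ the term $F$ has at least $q-\nu$ more prescribed zeros than $F_i$. This gives $q-\nu-n$ further zeros of $W$, which is too many. So all the terms are independent. We may now replace $F_1$ by their sum, which shows that the order of the sum at zero is at most $n+(c+1)\nu+2c^4$.
\end{proof}

\subsection{Quadrics of rank at most four.}

\begin{Proposition}\label{quadric}
Let $P=\sum\lambda_vy_v\neq0$ have coefficients in a subfield $F\subset K$ with $\trdeg_FF(x)\ge\nu-h$, where $h\ge0$ is an integer. Let
\[
f=P\ell+\ell'\ell''\neq0,
\]
where $\ell,\ell',\ell''$ are linear forms over $K$. If $q>B(2h+3,\nu)$, then $\ord f<q$.
\end{Proposition}

\begin{proof}
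Suppose that $\ord f\ge q$. We will make most of the points $x_v$ collide.

For $\xi\in\mathbb A^\nu$, take the divided differences of $z\mapsto(1-\eta z)^q$ at $\xi_1,\dots,\xi_i$, for $1\le i\le\nu$. They are polynomial in $\xi$, and the $i$-th has order $i-1$ in $\eta$. So they span the fibres $\cP_\xi$ of a vector bundle of rank $\nu$. Group equal coordinates of $\xi$ into \emph{clusters} $\alpha$, with values $\xi_\alpha$ and sizes $m_\alpha$. In the notation of Lemma~\ref{wronski},
\[
\cP_\xi=\bigoplus_\alpha\{g(\eta)u_\alpha:\deg g<m_\alpha\}.
\]
Replacing the $u_\alpha$ by independent variables $U_\alpha$ turns an element $f'\in\Sym^2\cP_\xi$ into a quadratic form $\widetilde f'$ in the $U_\alpha$, with coefficients polynomial in $\eta$. By Lemma~\ref{wronski}, the following is impossible:
\begin{quote}
$(*)$ There are at most $2h+3$ clusters, $\widetilde f'\ne0$, and $f'$, viewed as a polynomial in $\eta$, is divisible by $\eta^q$.
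\end{quote}
Since the $Y_v$ form a basis of $\cP_x$, we may view $f$ as an element of $\Sym^2\cP_x$. Let $S_0=\{v:\lambda_v\ne0\}$.

Suppose first that $|S_0|\le2h+2$. Consider the open set on which each $v\in S_0$ is a cluster by itself. There $\cP_\xi=\cP'_\xi\oplus\cP''_\xi$, where $\cP'_\xi$ comes from $S_0$. Consider the points $\xi$ admitting a nonzero $f'$ which is divisible by $\eta^q$ and whose component in $\Sym^2\cP''_\xi$ has rank at most two. They form a closed subset defined over $\Q$. It contains $x$, so it is the whole open set. Choose $\xi$ with all coordinates outside $S_0$ equal. If the component of $f'$ in $\Sym^2\cP''_\xi$ is nonzero, it is a product, and so $\widetilde f'\neq0$. On the remaining components the map $f'\mapsto\widetilde f'$ is injective. In either case we obtain $(*)$.

Suppose now that $|S_0|\ge2h+3$. Choose a $\Q$-linear functional on the rational span of the $\lambda_v$ which vanishes at no $\lambda_v$, $v\in S_0$. It has constant sign on some $S\subset S_0$ with $|S|=h+2$. Hence no nonempty subset of $S$ has $\sum\lambda_v=0$.

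Put $P_\xi=\sum\lambda_v(1-\eta\xi_v)^q\in\cP_\xi$. Let $Z\subset\mathbb A^\nu$ be the set of $\xi$ for which there are a two-dimensional subspace $W\subset\cP_\xi$ containing $P_\xi$ and a nonzero $f'\in W\cdot\cP_\xi\subset\Sym^2\cP_\xi$ divisible by $\eta^q$. The pairs $(W,[f'])$ vary in a projective family, so $Z$ is closed. It is a cone defined over $F$, and it contains $x$. Thus $\dim Z\ge\nu-h$. The linear space
\[
\Big\{\xi:\ \xi_v=0\text{ for }v\notin S,\quad\sum_{v\in S}\xi_v=0\Big\}
\]
has dimension $h+1$, so it contains a nonzero point $\xi\in Z$ over $\overline F$. This point has at most $h+3$ clusters. At least two of them have nonzero values, and $P_\xi$ has a nonzero component on each of these.

Write $f'=P_\xi a+a'a''$ and suppose that $\widetilde f'=0$. Then $a,a',a''$ are nonzero. By unique factorization in $\overline F(\eta)[U]$ we may assume that $\widetilde a'=\rho\widetilde P_\xi$, with $\rho\in\overline F(\eta)$. On each of the two clusters, the coefficient of $U_\alpha$ in $\widetilde P_\xi$ is a nonzero multiple of $(1-\eta\xi_\alpha)^{m_\alpha-1}$. Its product with $\rho$ is a polynomial of degree less than $m_\alpha$. So the only possible pole of $\rho$ on $\mathbb P^1$ is $1/\xi_\alpha$. As this holds for two clusters, $\rho$ is constant. Then $f'=P_\xi(a+\rho a'')$ is a nonzero product, which contradicts $\widetilde f'=0$. Again we obtain $(*)$.
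\end{proof}

Symmetry will provide the form $P$.

\begin{Lemma}\label{share}
Let $S_J$ act on $K$ and permute vectors $x^j\in K^\nu$, $j\in J$, whose entries together are algebraically independent. Every nonzero $S_J$-invariant space of linear forms contains a form $P\ne0$ whose field of coefficients $F$ satisfies
\[
\trdeg_FF(x^j)\ge\nu-\nu/|J|,\qquad j\in J.
\]
\end{Lemma}

\begin{proof}
Take a vector of the reduced echelon basis. Its entries are fixed by $S_J$, so $e=\trdeg_FF(x^j)$ does not depend on $j$. Now $|J|\nu\le\trdeg_\Q F+|J|e\le\nu+|J|e$.
\end{proof}

\section{Some properties of systems.}

\subsection{Coefficients and leading forms.}

Let $\varnothing\neq I'\subset I$, and let $\mu$ be a monomial in the colours outside $I'$. \emph{If the coefficient of $\mu$ in $\Delta$ is nonzero, it is the determinant of a system with colours $I'$.} Indeed, impose $m_v^j=0$ for each variable $y_v^j$ of $\mu$, then delete the rows used by $\mu$ and the colours outside $I'$. Symmetry is inherited.

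The next lemma is a form of the weight-splitting theorem for valuated matroid intersection \cite{Mu}.

\begin{Lemma}\label{limit}
Let $M$ be a system over $K(z)$. The leading coefficient of $\Delta$ at $z=\infty$ is the determinant of a system over $K$. This system retains every symmetry of $M$ which preserves $K$ and fixes $z$.
\end{Lemma}

\begin{proof}
Let $p_A$ be the Pl\"ucker coordinates of $M$, where $A\subset N\times(I\cup\{0\})$ and $|A|=|N|$. Up to sign, the coefficients of $\Delta$ are the $p_A$ for which $A$ is a \emph{transversal}, that is, has one element in each row. For $w\in\R^N$ put
\[
\varphi(w)=\max_A\Big(\deg p_A+\sum_{(v,j)\in A}w_v\Big)-\sum_{v\in N}w_v.
\]
This function is piecewise linear, and it is bounded below because $\Delta\ne0$. So it attains its minimum at a rational point $w$. Multiply row $v$ by $z^{w_v}$, passing to a root of $z$ if necessary. Let $\overline M$ be the limit of the resulting subspace as $z\to\infty$. Its nonzero Pl\"ucker coordinates correspond to the sets $A$ attaining the maximum.

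Suppose that none of these is a transversal. By Rado's theorem there is $F\subset N$ such that each of them has fewer than $|F|$ elements in the rows $F$. A small increase of $w$ on $F$ then decreases $\varphi$, a contradiction. Hence the determinant of $\overline M$ is the leading coefficient of $\Delta$. The translations tend to translations, supported on those rows in the support of $\tau$ where $w$ is largest. The construction commutes with the symmetries.
\end{proof}

In particular, multiplying a set of colours by $z$ shows that the part of $\Delta$ of highest degree in these colours is the determinant of a system.

A monomial of $\Delta$ is \emph{top} if its degree is $\deg\Delta$.

\begin{Lemma}\label{step}
Let $M$ be a symmetric system with at least two colours. Suppose that a top monomial has degree $r$ in the colour $j$, and let $\mu$ be its part in the other colours. Let $f(y^j)$ be the part of degree $r$ of the coefficient of $\mu$ in $\Delta$. If $\ord f<q$ with respect to $x^j$, then there is a symmetric system $M'$, with the same rows and with colours $I\setminus\{j\}$, such that $\deg\Delta'\le\deg\Delta-r$ and regularity of $M'$ implies regularity of $M$.
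\end{Lemma}

\begin{proof}
Substitute $y^j=(t_j-x^j)^q$. By (\ref{degree}), the coefficient of $\mu$ acquires degree greater than $(r-1)q$ in $t_j$. Hence the leading coefficient $\Delta'$ of $\Delta$ in $t_j$ comes only from monomials of degree at least $r$ in the colour $j$. The substituted determinant belongs to the system obtained by absorbing $(t_j-x^j)^qm^j$ into $m^0$. Apply Lemma~\ref{limit} to this system.
\end{proof}

\subsection{Redistribution of degrees.}

The \emph{excess} of a colour in a monomial is its degree minus one. In a top monomial the excesses sum to $|I|-\sigma$.

\begin{Lemma}\label{split}
Let $M$ be a symmetric system of slack $\sigma\ge1$, and let $\mathcal D$ be the set of excesses occurring in its top monomials.
\begin{enumerate}
\item If $\sigma\ge3$ and $\mathcal D\neq\{0\}$, then $1\in\mathcal D$.
\item If $\mathcal D$ has an element $e\ge2$, then the least such element is at most $5$. It equals $2$ if $\sigma\ge25$.
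\end{enumerate}
\end{Lemma}

\begin{proof}
Take a top monomial in which the colour $j$ has excess $e\ge2$. Let $I'$ consist of $j$ and the colours of excess zero. Then $|I'|\ge\sigma+e$. Keep only the monomials of $\Delta$ which use the same rows as the chosen one and agree with it outside $I'$. After removing their common factor, we have the determinant of a symmetric system with colours $I'$, with $|I'|+e$ rows and with zeroth component zero. To obtain it, take a coefficient as above, impose $m_v^0=0$ in the unused rows, and delete those rows.

Replace $y^i$ by $c_iy^i$, and pass to the quotients by the translations and by their images. Up to a factor independent of $c$, the determinant becomes
\[
\Big(\prod_{i\in I'}c_i\Big)g(c),\qquad g(c)=\det\Big(\sum_{i\in I'}c_iX_i\Big),
\]
where the $X_i$ are $e\times e$ matrices over $K(y)$. All exponents occurring in $g$ belong to $\mathcal D$, and by symmetry every $c_i^e$ occurs.

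If $|I'|\ge5$, set all but five of the $c_i$ equal to zero. The resulting hypersurface in $\mathbb P^4$ is singular, because matrices of corank at least two have codimension four. So it is not a Fermat hypersurface, and it has a monomial whose largest exponent $e'$ satisfies $e/5\le e'<e$. This proves part~1 and the first assertion of part~2.

Finally, suppose that $3\le e\le5$ and $\sigma\ge25$. Then $|I'|>e^2$, so there is a nontrivial relation $\sum a_iX_i=0$. It gives $\sum a_i\,\partial g/\partial c_i=0$. If $a_i\neq0$, the term $c_i^{e-1}$ can cancel only if $g$ contains some $c_i^{e-1}c_{i'}$ with $i'\neq i$. Thus $e-1\in\mathcal D$.
\end{proof}

\subsection{Systems of total excess one.}

Let $M$ be a system with $l+1\ge2$ colours whose determinant is homogeneous of degree $l+2$. Fix $v_0$ with $\tau_{v_0}=1$. Then $M_0=\{m\in M:m^i_{v_0}=0\text{ for all }i\in I\}$ is a complement to the translations. For $z=(z^i)_{i\in I}$ define an alternating form on $K^N$ by
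\[
\Xi(z)(u_0,\dots,u_l)=\det\Big[\,\big(m^0+\textstyle\sum z^im^i\big)\big|_{M_0},\ \tau u_0,\dots,\tau u_l\Big].
\]
This form is decomposable or zero, and $\Delta(y)$ is the value of $\Xi(y)$ on the vectors $y^i$. Since $\Delta$ has no terms of degree $l+1$, we have $\Xi(0)=0$. So the linear part $\Xi_1(z)=\lim_{c\to0}\Xi(cz)/c$ also takes decomposable values.

We use the classical description of linear spaces on a Grassmannian (see \cite[Lecture 6]{H}). It says that one of the following holds.
\begin{enumerate}
\item[(A)] All values of $\Xi_1$ are divisible by a fixed nonzero form $P_1\wedge\dots\wedge P_l$.
\item[(B)] Condition (A) fails, and all values of $\Xi_1$ lie in $\bigwedge^{l+1}\Lambda$ for a unique space $\Lambda$ of linear forms of dimension $l+2$.
\end{enumerate}
If $M$ is symmetric, then $\Lambda$ is $S_I$-invariant by uniqueness.

Fix a colour $j$ and write $y=y^j$. The part of $\Delta$ of degree two in $y$ is an alternating form $\Omega(y)$ in the other $l$ colours. Up to sign, it is the contraction with $y$ of $\Xi_1(z)$, where $z^j=y$ and the other $z^i$ vanish. A \emph{coordinate} of $\Omega$ is a quadric in $y$ obtained by evaluating it on $l$ constant vectors.

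\begin{Lemma}\label{shape}
Suppose that $\Omega\neq0$. In case \textup{(A)}, some coordinate of $\Omega$ is a nonzero product of two linear forms. In case \textup{(B)}, the values of $\Omega$ lie in $\bigwedge^l\Lambda$, and for every nonzero $P\in\Lambda$ some nonzero coordinate has the form $P\ell+\ell'\ell''$.

Over a field $K'((\eps))$ the same conclusions hold for the lowest coefficient of $\Omega$ in $\eps$, with $\Lambda$ replaced by its limit as $\eps\to0$.
\end{Lemma}

\begin{proof}
In case (A), complete $P_1,\dots,P_l$ to a basis by forms $Q_a$. Then $\Omega(y)$ is the contraction with $y$ of
\[
\sum_a\omega_a(y)\,Q_a\wedge P_1\wedge\dots\wedge P_l,
\]
where the $\omega_a$ are linear. Its coefficient at $Q_a\wedge P_2\wedge\dots\wedge P_l$ is $\pm P_1\omega_a$. Over $K'((\eps))$, choose this basis to be a basis over $K'[[\eps]]$, and scale so that the $\omega_a$ are integral and not all divisible by $\eps$. Then reduce modulo $\eps$.

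In case (B), we use only that $\Omega(y)\in\bigwedge^l\Lambda$ and that its contraction with $y$ is zero. Both properties pass to the limit. Take a basis $P=P_1,\dots,P_{l+2}$ of $\Lambda$. Let $f_{ab}$ be the coefficient in $\Omega$ of the exterior product omitting $P_a$ and $P_b$. Then
\[
P_af_{bc}\pm P_bf_{ac}\pm P_cf_{ab}=0
\]
for distinct $a,b,c$. It follows that some $f_{1b}$ is nonzero. For a third index $c$, the product $P_cf_{1b}$ lies in the prime ideal $(P_1,P_b)$, and hence so does $f_{1b}$.
\end{proof}

\section{The main theorem.}

\subsection{Systems with no excess above one.}

Here many colours have to be specialized at once, so that they share a linear form.

\begin{Proposition}\label{balanced}
Let $M$ be a symmetric system with $\nu$ rows and slack $\sigma\ge1$. Suppose that no colour has excess above one in a top monomial, and that $k=|I|-\sigma\geq1$. If $q>B(2\lfloor\nu/k\rfloor+3,\nu)$, then $M$ is regular.
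\end{Proposition}

\begin{proof}
Choose $J\subset I$ with $|J|=k$, and put $L=I\setminus J$. Let $\Phi$ be the part of $\Delta$ of degree two in each colour of $J$ and degree one in each colour of $L$. By symmetry $\Phi\ne0$. It is obtained by taking the part of highest total degree and then the part of highest degree in $J$. So it is the determinant of a system, by Lemma~\ref{limit}.

Introduce indeterminates $\theta_i$ and vectors of indeterminates $g^i$, for $i\in J$, permuted by $S_J$. Consider the substitution
\begin{equation}\label{arc}
y^i=(1-\eps\theta_ix^i)^q+\eps^qg^i,\qquad i\in J.
\end{equation}
Because of the $g^i$, it turns $\Phi$ into a nonzero alternating form in the colours $L$. Let $\Phi_*$ be the lowest coefficient of this form in $\eps$. Let $\Lambda_*$ be the smallest space of linear forms with $\Phi_*\in\bigwedge^\sigma\Lambda_*$. It is nonzero and $S_J$-invariant. Choose $P\in\Lambda_*$ by Lemma~\ref{share}.

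Fix $j\in J$, and make the substitution (\ref{arc}) only for $i\ne j$. This gives a system of total excess one with colours $L\cup\{j\}$. After division by a power of $\eps$, its form is
\[
\Omega(y)=\Omega_0(y)+\eps\,\Omega_1(y)+\cdots,\qquad\Omega_0\neq0.
\]
We claim that some coordinate of $\Omega_0$ has order less than $q$ with respect to $x^j$. In case (A), this follows from Lemma~\ref{shape}, since a nonzero linear form has order less than $\nu$ by Lemma~\ref{few}. In case (B), all values of $\Omega$ lie in $\bigwedge^\sigma\Lambda$. This includes the value at (\ref{arc}), so the limit of $\Lambda$ contains $\Lambda_*$, and hence $P$. The claim follows from Lemma~\ref{shape} and Proposition~\ref{quadric}.

Thus $\Omega_0((1-\eta x^j)^q)$ has some order $a<q$ in $\eta$. The forms $\Omega_b$ involve neither $\theta_j$ nor $g^j$. So, after the last substitution, the coefficient of $\eps^a\theta_j^a$ is nonzero. Consequently $\Phi_*$ does not involve $g^j$, and it has degree less than $q$ in $\theta_j$. This holds for every $j\in J$.

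Set the $g^j$ equal to zero, and apply Lemma~\ref{few} with $r=1$ to each colour of $L$. We conclude that
\[
\Phi\big(((1-\eta_ix^i)^q)_{i\in I}\big)
\]
contains a monomial $\prod\eta_i^{a_i}$ with all $a_i<q$. Let $r_i\in\{1,2\}$ be the degree of $\Phi$ in the colour $i$. Then $\Phi$ contributes $\prod t_i^{qr_i-a_i}$ to the specialized determinant. Any monomial of $\Delta$ contributing to this term has degree at least $r_i$ in each colour $i$. Since $\sum r_i=\deg\Delta$, it belongs to $\Phi$. So the term does not cancel.
\end{proof}

\subsection{General systems.}

\begin{Theorem}\label{local}
There is an absolute constant $C_0$ such that, for $q\ge C_0d^{12/7}$, every symmetric system with $d$ colours and fewer than $2d$ rows is regular.
\end{Theorem}

\begin{proof}
Put
\[
s=\lceil d^{4/7}\rceil+3,\qquad
h=\Big\lceil\max\Big(\frac{2d}{s},\ \frac{2d}{\max(1,d-2s)}\Big)\Big\rceil .
\]
The second fraction is bounded by an absolute constant, so $h=O(d^{3/7})$. We may therefore choose $C_0$ so that
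\[
q>\max\Big\{\binom{78}{6},\ \binom{3s+3}{3},\ B(2h+3,2d)\Big\}.
\]

For a system put $b=|N|-\deg\Delta$. Call a symmetric system with fewer than $2d$ rows \emph{admissible} if $\sigma\ge s$, or if
\begin{equation}\label{adm}
\sigma\ge1,\qquad b\le3\sigma,\qquad |I|\ge d-\sigma.
\end{equation}
The systems in the theorem satisfy (\ref{adm}), because for them $\sigma=2d-|N|+b>b$. We prove that every admissible system is regular, by induction on $|I|$.

If $\deg\Delta=|I|$, then $\Delta$ is linear in each colour, and Lemma~\ref{few} gives regularity. This includes the case $|I|=1$. Otherwise there are three cases.

\emph{Case 1: $\sigma\ge s$.} By Lemma~\ref{split}, some top monomial has a colour $j$ of excess one. Let $I'$ consist of $j$ and the colours of excess zero, so that $|I'|>s$. Let $\mu_0$ be the part of the monomial outside $I'$. The part of highest degree of the coefficient of $\mu_0$ is the determinant of a symmetric system of total excess one, with colours $I'$.

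Some coordinate of its form $\Omega$ has order less than $q$. In case (A) we use Lemmas~\ref{shape} and~\ref{few}. In case (B) we choose $P\in\Lambda$ by Lemma~\ref{share}, and use Lemma~\ref{shape} and Proposition~\ref{quadric}; here $|N|/|I'|\le h$. Coordinates are linear combinations of the coefficients of monomials in the colours $I'\setminus\{j\}$, so one of these coefficients has order less than $q$. Lemma~\ref{step} now applies with $r=2$. The slack does not decrease, so the new system is admissible.

\emph{Case 2: $\sigma<s$, and some top monomial has a colour of excess at least two.} By Lemma~\ref{split} we may take this colour to have degree $r$ with $3\le r\le6$, and with $r=3$ if $\sigma\ge25$. The form $f$ in Lemma~\ref{step} involves only $b+r\le3\sigma+r$ variables. This is at most $78$ if $\sigma<25$, and at most $3s+3$ otherwise. So $\ord f<q$ by Lemma~\ref{few}.

Lemma~\ref{step} lowers the degree by some $\rho\ge3$. Then $\sigma$ grows by $\rho-2\ge1$, while $b$ grows by $\rho\le3(\rho-2)$, and one colour is lost. Hence (\ref{adm}) is preserved.

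\emph{Case 3: $\sigma<s$, and no colour has excess above one in a top monomial.} Here $k=|I|-\sigma\ge\max(1,d-2s)$, and Proposition~\ref{balanced} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C=C_0+1$. For non-integer $p$ use Lemma~\ref{nonint}. For integer $p$ use Theorem~\ref{local} and Proposition~\ref{reduce}.
\end{proof}

\begin{Remark}
Theorem~\ref{local} needs a threshold at least linear in $d$, so it cannot by itself give the whole conjecture. Let $q=d-2\geq1$, $|N|=2d-1$, and choose $F\subset N$ with $|F|=d-1$. Let $M$ be spanned by the translations with $\tau=(1,\dots,1)$ and by the vectors supported on $F$ with
\[
m^0=0,\qquad m_v^j=c_j\Big/\prod_{w\in F\setminus\{v\}}(x_v^j-x_w^j),\qquad\sum_jc_j=0.
\]
This is a symmetric system: to get a monomial of $\Delta$, give distinct colours to the rows outside $F$, and distinct colours to the rows in $F$. But these vectors satisfy $\sum_{v\in F}\sum_j(t_j-x_v^j)^qm_v^j=(-1)^q\sum_jc_j=0$. So a space of dimension $d-1$ is mapped into one of dimension $d-2$, and $M$ is not regular. We do not know whether such a system can come from a graph.
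\end{Remark}

\section{Rigid and globally rigid graphs.}

Throughout this section $C$ is the constant of Theorem~\ref{main}.

\begin{Corollary}\label{rigid}
Let $p\ge Cd^{12/7}$. The maximal rank of the equations \textup{(\ref{flex})} is the largest number of edges in a union of $d$ forests of $G$. In particular, $G$ is rigid in $\ell_p^d$ if and only if it contains $d$ edge-disjoint spanning trees.
\end{Corollary}

\begin{proof}
The maximal rank is the largest size of an independent set of edges. By Theorem~\ref{main} and \cite{NW}, the independent sets are the unions of $d$ forests. Rigidity means that this rank is $d|V|-d$.
\end{proof}

A placement is \emph{globally rigid} if every placement with the same edge lengths is its image under an isometry. It is \emph{generic} if its coordinates are algebraically independent over $\Q$.

\begin{Corollary}
Let $p\ge C(d+1)^{12/7}$ be an even integer. If $G$ is $2$-connected and contains $d+1$ edge-disjoint spanning trees, then every generic placement of $G$ in $\ell_p^d$ is globally rigid.
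\end{Corollary}

\begin{proof}
Sugiyama and Tanigawa \cite{ST} prove that, for even $p\ne2$, every generic placement in $\ell_p^d$ of a $2$-connected graph which is rigid in $\ell_p^{d+1}$ is globally rigid. Apply Corollary~\ref{rigid} in dimension $d+1$.
\end{proof}

\end{document}
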